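\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bq}{{\bm{q}}}
\newcommand{\br}{{\bm{r}}}
\newcommand{\bv}{{\bm{v}}}
\newcommand{\ba}{{\bm{\alpha}}}
\newcommand{\Aq}{A_{\bq}}
\newcommand{\Ar}{A_{\br}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{proposition}[lem]{Proposition}

\title{\bf Quantitative inhomogeneous approximation\\ without overlap estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Hauke gives an asymptotic formula, with an error of nearly
square-root size, for the number of solutions of an inhomogeneous inequality
in one linear form in two variables. The shift is a non-Liouville irrational,
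and the approximation function decays like a power but need not be monotonic.
In this article we give a short proof of this theorem. The overlap estimates
at the heart of the original argument are replaced by a bound for the number
of solutions on a line through the origin. This bound holds for every linear
form, and it follows from the pigeonhole principle applied to iterated
sumsets. The same proof allows measurable target sets in place of intervals.
\end{abstract}

\section{Introduction and statement of results}

\subsection*{Khintchine-type results}

The Khintchine--Groshev Theorem decides whether a typical system of $m$ linear
forms in $n$ integer variables $\bq$ comes infinitely often within
$\psi(|\bq|)$ of a given point modulo one. For monotonic $\psi$, this happens
exactly when $\sum q^{n-1}\psi(q)^m$ diverges. Monotonicity cannot be omitted
if $m=n=1$, by examples of Duffin and Schaeffer \cite{ds} and Ram\'irez
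\cite{ram}. It was removed by Beresnevich and Velani \cite{bv} in the
homogeneous problem for $mn\ge2$, and by Allen and Ram\'irez \cite{ar} in the
inhomogeneous problem for $mn\ge3$.

We are concerned with one form in two variables, that is, with the inequality
\begin{equation}\label{ineq}
|\bq\cdot\ba-p-\gamma|\le\psi(|\bq|),\qquad
(p,\bq)\in\Z\times(\Z^2\setminus\{\bm0\}),
\end{equation}
where $|\bq|$ is the maximum norm. Here Hauke \cite{hauke} proved the
following.

\begin{thm}[Hauke]\label{kg}
Suppose that $\gamma$ is irrational and not a Liouville number, and let
$\psi:\N\to[0,\infty)$. The set of $\ba\in[0,1)^2$ for which \eqref{ineq} has
infinitely many solutions has measure $0$ if $\sum q\psi(q)$ converges, and
measure $1$ if it diverges.
\end{thm}

Kim \cite{kim} has since extended this statement to all real $\gamma$. The last
case, $(n,m)=(1,2)$, was settled by Allen, Hauke-Treuer and Ram\'irez
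\cite{ahr}.

\subsection*{The quantitative theory}

Let $\mathcal N(\ba,Q)$ be the number of solutions of \eqref{ineq} with
$|\bq|\le Q$, and put
\[
\Psi(Q):=16\sum_{q\le Q}q\psi(q).
\]
The method of Schmidt \cite{schmidt}, see also Sprind\v{z}uk \cite{spr},
compares $\mathcal N(\ba,Q)$ with $\Psi(Q)$. Its error term contains a divisor
function and can exceed the main term when $\psi$ is not monotonic. The main
theorem of \cite{hauke}, from which Theorem \ref{kg} follows, removes this
loss.

\begin{thm}[Hauke]\label{main}
Suppose that $\gamma$ is irrational and not a Liouville number. Let
$\psi:\N\to[0,1/2]$ satisfy $\sum q\psi(q)=\infty$ and
$\psi(q)=O(q^{-\varepsilon})$ for some $\varepsilon>0$. Then, for each
$\delta>0$ and almost all $\ba\in[0,1)^2$,
\[
\mathcal N(\ba,Q)=\Psi(Q)+O\bigl(\Psi(Q)^{1/2}(\log\Psi(Q))^{3/2+\delta}\bigr),
\qquad Q\to\infty .
\]
The same formula holds with $\Psi(Q)+8\sum_{q\le Q}\psi(q)$ in place of
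$\Psi(Q)$.\footnote{The December 2023 arXiv version of \cite{hauke} uses this
second normalization. It also prints the exponent $3/2+\delta$ inside the
argument of the logarithm. That is a misplaced bracket: the error term proved
there is the one displayed here.}
\end{thm}

The purpose of this article is to give a simpler proof of Theorem \ref{main}.

\subsection*{Remarks on the proof and on earlier work}

\begin{itemize}
\item Let $\Aq$ be the set of $\ba$ for which $\bq$ gives a solution.
Non-parallel vectors give independent sets, so the difficulty lies with
parallel vectors. For these, \cite{hauke} expresses the measure of
$\Aq\cap\Ar$ as a sum of values of a piecewise linear function, compares the
sum with an integral, and finds a range in which it vanishes. The resulting
errors, which involve greatest common divisors, are summed over pairs.
Incomplete spheres $|\bq|=q$ are then treated separately. We know of no other
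proof of Theorem \ref{main}. The later articles \cite{kim,ahr} also rest on
overlap estimates. They discard some of the solutions and obtain full measure
rather than an asymptotic formula.

\item We need none of these steps. We fix $\ba$ and consider the solutions on
one line through the origin. The form maps a sum of $j$ solutions close to
$j\gamma$, and the first few multiples of $\gamma$ are well separated. Hence
the first few iterated sumsets of the solution set are disjoint, and there is
room for them on the line only if that set is small. This is Lemma
\ref{sumset}. Apart from it, the proof uses two textbook results, both also
used in \cite{hauke}: the divisor bound and the G\'al--Koksma lemma.

\item The second moment framework, including the use of weights in the
G\'al--Koksma lemma, is that of \cite{schmidt,spr}. From \cite{hauke} we take
the insight that the hypotheses on $\gamma$ and $\psi$ yield a power saving
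which absorbs the divisor function, and also the deduction of Theorem \ref{kg}
from Theorem \ref{main}. That the integers $e$ with $ex$ in a suitable arc form
a sum-free set is an observation of Erd\H{o}s \cite{erdos}, and sets avoiding
several of their sumsets were studied by \L uczak and Schoen \cite{ls}. The set
in Lemma \ref{sumset} is an inhomogeneous Bohr set. Bohr sets are counted by
other means in work of Chow \cite{chow}, and within the overlap estimates of
\cite{ahr}. Our contribution is to use the sumset argument in place of an
overlap estimate.
\end{itemize}

\section{Notation and preliminary results}

\subsection*{Notation}

We write $\T=\R/\Z$, identify $[0,1)^2$ with $\T^2$, and let $\lambda$ be the
Haar probability measure on $\T^2$. The distance to the nearest integer is
$\|\cdot\|$. The hypothesis on $\gamma$ means that there are $c,\eta>0$ with
\begin{equation}\label{dioph}
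\|k\gamma\|\ge ck^{-\eta}\qquad(k\in\N).
\end{equation}
The letters $\bq,\br$ always denote non-zero vectors of $\Z^2$, and
$\bq\parallel\br$ means that they are linearly dependent. There are
$(2q+1)^2-(2q-1)^2=8q$ vectors of norm $q\ge1$. We set
\[
\Aq:=\{\ba\in\T^2:\|\bq\cdot\ba-\gamma\|\le\psi(|\bq|)\}.
\]
The number $\tau(q)$ of divisors of $q$ is $O_\theta(q^\theta)$ for every
$\theta>0$ \cite[Theorem 315]{hw}. Constants implied by $\ll$ depend at most on
$\gamma$, $\psi$ and $\varepsilon$.

\subsection*{Preliminaries}

We use the G\'al--Koksma lemma in the following form, which is
\cite[Lemma 1.5]{harman} for indicator functions.

\begin{lem}\label{gk}
Let $E_1,E_2,\dots$ be events in a probability space $(X,\mu)$. Let
$\varphi_k\ge\mu(E_k)$ be real numbers with
$\Phi(N):=\sum_{k\le N}\varphi_k\to\infty$. Assume that there is a constant $L$
such that
\[
\int_X\Bigl(\sum_{k\in I}\bigl(\one_{E_k}-\mu(E_k)\bigr)\Bigr)^2\,d\mu
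\le L\sum_{k\in I}\varphi_k
\]
for every finite interval $I\subset\N$. Then, for each $\delta>0$ and almost
all $x\in X$,
\[
\sum_{k\le N}\one_{E_k}(x)=\sum_{k\le N}\mu(E_k)
+O\bigl(\Phi(N)^{1/2}(\log\Phi(N))^{3/2+\delta}\bigr),\qquad N\to\infty.
\]
\end{lem}

The next statement is classical, see \cite[Chapter 1]{spr}.

\begin{proposition}\label{indep}
We have $\lambda(\Aq)=\min\{2\psi(|\bq|),1\}$. If $\bq\nparallel\br$, then
$\Aq$ and $\Ar$ are independent.
\end{proposition}

\begin{proof}
A continuous surjective homomorphism between tori carries Haar measure to Haar
measure. Apply this to $\ba\mapsto\bq\cdot\ba$ and to
$\ba\mapsto(\bq\cdot\ba,\br\cdot\ba)$. The latter is onto $\T^2$ because its
determinant is non-zero.
\end{proof}

To deal with parallel vectors, we attach to $\bq$ the largest number of
solutions that can lie on the segment from $-\bq$ to $\bq$:
\[
w(\bq):=\max_{\ba\in\T^2}\,
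\#\{\br:\ \br\parallel\bq,\ |\br|\le|\bq|,\ \ba\in\Ar\}.
\]
Even this worst case is bounded on average over each sphere.

\begin{lem}\label{key}
Under the hypotheses of Theorem \ref{main}, we have
$\sum_{|\bq|=q}w(\bq)\ll q$ for all $q\in\N$.
\end{lem}

We first deduce the theorems. The lemma is proved in Section \ref{keyproof}.

\begin{proof}[Proof of Theorem \ref{main}, assuming Lemma \ref{key}]
Let $S$ be any finite set of non-zero vectors. When the square below is
expanded, the non-parallel pairs contribute nothing, by Proposition
\ref{indep}. In each parallel pair we drop the term
$-\lambda(\Aq)\lambda(\Ar)$, and by symmetry we may take $|\br|\le|\bq|$ at the
cost of a factor $2$. This gives
\begin{equation}\label{var}
\int_{\T^2}\Bigl(\sum_{\bq\in S}\bigl(\one_{\Aq}-\lambda(\Aq)\bigr)\Bigr)^2d\lambda
\le2\sum_{\bq\in S}\int_{\Aq}
\sum_{\substack{\br\parallel\bq\\|\br|\le|\bq|}}\one_{\Ar}\,d\lambda
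\le2\sum_{\bq\in S}w(\bq)\lambda(\Aq).
\end{equation}
List the non-zero vectors as $\bq_1,\bq_2,\dots$ in order of non-decreasing
norm. Put $E_k=A_{\bq_k}$ and $\varphi_k=w(\bq_k)\lambda(E_k)$. Then
$\varphi_k\ge\lambda(E_k)$, since $w(\bq)\ge1$ whenever $\Aq$ is non-empty. If
$N$ is the number of non-zero vectors of norm at most $Q$, Proposition
\ref{indep} and Lemma \ref{key} give
\[
\Psi(Q)=\sum_{k\le N}\lambda(E_k)\le\Phi(N)
=\sum_{q\le Q}2\psi(q)\sum_{|\bq|=q}w(\bq)\ll\Psi(Q).
\]
As $\psi\le1/2$, a vector $\bq$ admits at most one $p$ in \eqref{ineq} unless
$\|\bq\cdot\ba-\gamma\|=1/2$. Hence
$\mathcal N(\ba,Q)=\sum_{k\le N}\one_{E_k}(\ba)$ for all $Q$ and all $\ba$
outside a null set. The asymptotic formula now follows from \eqref{var} and
Lemma \ref{gk}.

For the last sentence of the theorem, note that
\[
\Bigl(\sum_{q\le Q}\psi(q)\Bigr)^2\le2\sum_{q\le Q}\psi(q)\sum_{r\le q}\psi(r)
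\le\sum_{q\le Q}q\psi(q).
\]
So the two normalizations differ by at most $2\Psi(Q)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kg}, assuming Theorem \ref{main}]
We have $\sum_\bq\lambda(\Aq)\le16\sum q\psi(q)$, and each $\bq$ admits only
finitely many $p$. So the Borel--Cantelli lemma settles the convergent case. If
$\sum q\psi(q)$ diverges, then so does $\sum\min\{q\psi(q),1/2\}$. Theorem
\ref{main} then applies to the smaller function $\min\{\psi(q),1/(2q)\}$, and
gives infinitely many solutions for almost all $\ba$.
\end{proof}

\section{Proof of Lemma \ref{key}}\label{keyproof}

\subsection*{Counting solutions on a line}

\begin{lem}\label{sumset}
Assume \eqref{dioph}. For all $x\in\T$, $d\in\N$ and $t>0$, the set
\[
B:=\{e\in\Z:\ |e|\le d,\ \|ex-\gamma\|\le t\}
\]
has at most $1+4d\,(2t/c)^{1/(\eta+1)}$ elements.
\end{lem}

\begin{proof}
Write $\#B=s+1$. We may assume that $s\ge1$. Put $K:=\lfloor4d/s\rfloor$, which
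is at least $2$ because $s\le2d$.

Let $B_j=B+\dots+B$, with $j$ summands. The set $B_{j+1}$ contains
$B_j+\min B$ and $\max B_j+B$, and the largest element of the former is the
smallest element of the latter. Thus $\#B_{j+1}\ge\#B_j+s$, and so
$\#B_j\ge js+1$. Since $s(K+1)>4d$, we obtain
\[
\sum_{j=1}^K\#B_j\ge\frac{sK(K+1)}2+K>2dK+1 .
\]
But $B_1,\dots,B_K$ all lie in $[-dK,dK]$, which contains only $2dK+1$
integers. Hence there is some $h\in B_i\cap B_j$ with $1\le i<j\le K$. By the
triangle inequality, $\|hx-i\gamma\|\le it$ and $\|hx-j\gamma\|\le jt$.
Together with \eqref{dioph}, this gives
\[
cK^{-\eta}\le\|(j-i)\gamma\|\le2Kt .
\]
Therefore $s\le4d/K\le4d\,(2t/c)^{1/(\eta+1)}$.
\end{proof}

\subsection*{Completing the proof of Lemma \ref{key}}

We may assume that $\varepsilon\le1$. Choose $C>0$ with
$\psi(r)\le Cr^{-\varepsilon}$ for all $r\in\N$, and set
$\theta:=\varepsilon/(2\eta+2)<1/2$.

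Let $|\bq|=q$, and write $\bq=d\bv$, where $d=\gcd(\bq)$ is the greatest common
divisor of the coordinates. The vectors $\br\parallel\bq$ with $|\br|\le q$ are
the $e\bv$ with $0<|e|\le d$. As $|\bv|=q/d$, at most $2dq^{-1/2}$ of them have
norm less than $q^{1/2}$. All the others satisfy
$\psi(|\br|)\le Cq^{-\varepsilon/2}$. For any $\ba$, the number of these with
$\ba\in\Ar$ is therefore bounded by Lemma \ref{sumset}, applied with
$x=\bv\cdot\ba$ and $t=Cq^{-\varepsilon/2}$. Hence
\[
w(\bq)\le1+C_1\gcd(\bq)\,q^{-\theta},\qquad C_1:=2+4(2C/c)^{1/(\eta+1)} .
\]
The number $\gcd(\bq)$ divides $q$, and for each $d\mid q$ at most $8q/d$
vectors of norm $q$ have $\gcd(\bq)=d$. By the divisor bound,
\[
\sum_{|\bq|=q}w(\bq)\le8q+C_1q^{-\theta}\sum_{d\mid q}d\cdot\frac{8q}{d}
=8q\bigl(1+C_1\tau(q)q^{-\theta}\bigr)\ll q .
\]
This proves Lemma \ref{key}, and with it both theorems. \qed

\subsection*{Further remarks}

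The proof never uses that the targets are intervals. Let $\gamma$, $\psi$ and
$\varepsilon$ be as in Theorem \ref{main}. For each $\bq$, let
$T_\bq\subseteq\T$ be a measurable set of measure $2\psi(|\bq|)$ lying within
distance $C|\bq|^{-\varepsilon}$ of $\gamma$, where $C$ is fixed. Proposition
\ref{indep}, Lemma \ref{key} and \eqref{var} hold, with the same proofs, for
$\Aq=\{\ba:\bq\cdot\ba\in T_\bq\}$. Hence
\[
\#\{\bq:\ 0<|\bq|\le Q,\ \bq\cdot\ba\in T_\bq\}
\]
satisfies the asymptotic formula of Theorem \ref{main} for almost all $\ba$.

On the other hand, Lemma \ref{sumset} does need the hypothesis on $\gamma$. If
$\gamma\in[0,1)$ and $|\gamma-a/b|\le t$ with $0\le a\le b$, then for $x=1/b$
and $d=b$ the set $B$ contains both $a$ and $a-b$. Any bound
$\#B\le1+O(dt^\kappa)$ with $\kappa>0$ thus forces $t\gg b^{-1/\kappa}$. So the
argument does not reach the rational and Liouville shifts that are covered by
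Kim's extension of Theorem \ref{kg}.

\begin{thebibliography}{99}

\bibitem{ahr} D. Allen, M. Hauke-Treuer and F. A. Ram\'irez,
\emph{The inhomogeneous Khintchine Theorem in dimension two},
preprint (2026), arXiv:2605.19582.

\bibitem{ar} D. Allen and F. A. Ram\'irez,
\emph{Independence inheritance and Diophantine approximation for systems of
linear forms}, Int. Math. Res. Not. (2023); arXiv:2109.03929.

\bibitem{bv} V. Beresnevich and S. Velani,
\emph{Classical metric Diophantine approximation revisited: the
Khintchine--Groshev theorem}, Int. Math. Res. Not. (2010), no.~1, 69--86.

\bibitem{chow} S. Chow,
\emph{Bohr sets and multiplicative Diophantine approximation},
Duke Math. J. \textbf{167} (2018), 1623--1642.

\bibitem{ds} R. J. Duffin and A. C. Schaeffer,
\emph{Khintchine's problem in metric Diophantine approximation},
Duke Math. J. \textbf{8} (1941), 243--255.

\bibitem{erdos} P. Erd\H{o}s, \emph{Extremal problems in number theory},
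Proc. Sympos. Pure Math. VIII, Amer. Math. Soc., 1965, 181--189.

\bibitem{hw} G. H. Hardy and E. M. Wright,
\emph{An Introduction to the Theory of Numbers}, 6th ed.,
Oxford University Press, 2008.

\bibitem{harman} G. Harman, \emph{Metric Number Theory},
Clarendon Press, Oxford, 1998.

\bibitem{hauke} M. Hauke,
\emph{Quantitative inhomogeneous Diophantine approximation for systems of
linear forms}, Proc. Amer. Math. Soc. \textbf{153} (2025), 1867--1880.

\bibitem{kim} S. Kim,
\emph{Inhomogeneous Khintchine--Groshev theorem without monotonicity},
Bull. Lond. Math. Soc. \textbf{57} (2025), 2639--2657.

\bibitem{ls} T. \L uczak and T. Schoen,
\emph{On infinite sum-free sets of natural numbers},
J. Number Theory \textbf{66} (1997), 211--224.

\bibitem{ram} F. A. Ram\'irez,
\emph{Counterexamples, covering systems, and zero-one laws for inhomogeneous
approximation}, Int. J. Number Theory \textbf{13} (2017), 633--654.

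\bibitem{schmidt} W. M. Schmidt,
\emph{A metrical theorem in Diophantine approximation},
Canad. J. Math. \textbf{12} (1960), 619--631.

\bibitem{spr} V. G. Sprind\v{z}uk,
\emph{Metric Theory of Diophantine Approximations},
V. H. Winston \& Sons, Washington, D.C., 1979.

\end{thebibliography}

\end{document}
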